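# One zero-free ball: a short proof of the sharp upper bound for nodal sets of Dirichlet eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logunov, Malinnikova, Nadirashvili and Nazarov proved that the nodal set of a Dirichlet eigenfunction has area at most $C\sqrt\lambda$ in every bounded domain with small local Lipschitz constant. We give a short, self-contained proof. The two hyperplane lemmas of the known proofs are replaced by one statement, valid in every Lipschitz domain: a harmonic function that vanishes on the boundary has a zero-free boundary ball carrying a polynomially large part of its mass.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain. Let $u\in H^1_0(\Omega)$ be a nonzero real solution of $\Delta u+\lambda u=0$, and put $Z(u)=\{x\in\Omega:u(x)=0\}$.

Call $\Omega$ **$(L,r_0)$-Lipschitz** if each $\xi\in\partial\Omega$ is the origin of orthonormal coordinates in which
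$$\Omega\cap B_{r_0}=\{x_n>f(x')\}\cap B_{r_0},$$
where $f:\mathbb R^{n-1}\to\mathbb R$ is $L$-Lipschitz and $f(0)=0$.

**Theorem 1** ([LMNN, Theorems 1 and 1′]). *There is $\tau_n>0$ such that, if $\Omega$ is $(\tau_n,r_0)$-Lipschitz, then*
$$\mathcal H^{n-1}(Z(u))\le C\sqrt\lambda,\qquad C=C(n,r_0,\operatorname{diam}\Omega).$$
*In particular, the bound holds in every bounded $C^1$ domain.*

### Previous results

Donnelly and Fefferman proved this sharp bound on closed analytic manifolds [DF1] and for analytic boundaries [DF2]. Theorem 1 was proved in [LMNN], using ideas of Logunov [Lo] and tools related to those of Tolsa [T]. Gallegos [G] treated Lipschitz coefficients, with a polynomial bound. Zhu and Zhuge [ZZ] extended the sharp bound to quasiconvex Lipschitz domains, which include convex ones.

The proofs in [LMNN, G, ZZ] subdivide a boundary cube and find one good subcube by two separate arguments.

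* If the doubling index exceeds a threshold, a quantitative Cauchy uniqueness theorem gives a subcube where the index drops.
* If the index is below the threshold, a perturbation argument near an almost flat piece of boundary gives a subcube without zeros.

The recent treatment of the Robin problem in [LTY, Lemmas 3.1 and 3.2] has the same two cases.

### What is new

Our contribution is the proof. Lemma 4 below replaces both hyperplane lemmas, the auxiliary half-ball lemma and the Cauchy uniqueness theorem (Lemmas 7, 8, 9 and 2 of [LMNN]). It involves no threshold, no subdivision parameter and no flatness.

The idea is to divide the harmonic function by a positive harmonic majorant. The maximum principle shows that the quotient is not too small at some boundary point. Since the quotient is Hölder continuous, it has no zeros near that point. One ball therefore supplies both the absence of zeros and the lower bound that makes the index drop.

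We also prove monotonicity directly for weak solutions, which removes the approximation by smooth domains. From [LMNN] we keep the harmonic lift, the shift of the centre that gives almost monotonicity, and the observation that one good subcube gives geometric decay.

No result of [LMNN] is used. The Hölder continuity of the quotient is the classical boundary Harnack principle, and the appendix proves the case needed for Theorem 1. Apart from textbook facts, everything needed for Theorem 1 is therefore proved here, including the interior nodal estimate.

Since Lemma 4 does not need flatness, the same argument proves a more general statement.

**Theorem 2.** *For each $n$ and $L>0$ there is $\varepsilon>0$ with the following property. Suppose that $\Omega$ is $(L,r_0)$-Lipschitz and satisfies*

**(S)** *for all $x\in\overline\Omega$ and $0<r\le r_0$ there is $p\in\Omega$ with $|p-x|\le\varepsilon r$ such that $\Omega\cap B(p,r)$ is star-shaped about $p$.*

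*Then $\mathcal H^{n-1}(Z(u))\le C(n,L,r_0,\operatorname{diam}\Omega)\sqrt\lambda$.*

Convex domains satisfy (S) for every $\varepsilon>0$. So we also recover the result of [ZZ] for the Laplacian in convex domains.

**Theorem 2 implies Theorem 1.** Take $L=L_0<1/2$, the dimensional constant from the appendix, and $\tau=\tau_n=\min(L_0,\varepsilon/2)$. We check (S) for $r\le r_0/3$.

If $B(x,r)\subset\Omega$, take $p=x$. Otherwise use the coordinates at a boundary point nearest to $x$, and take $p=x+2\tau re_n$. Put $\delta(z)=z_n-f(z')$, so that $\delta(p)\ge2\tau r$. For $y\in\Omega\cap B(p,r)$ and $0<\theta<1$, the Lipschitz condition gives
$$\delta\big((1-\theta)y+\theta p\big)\ge(1-\theta)\delta(y)+\theta\delta(p)-2\theta(1-\theta)\tau r>0 .\qquad\square$$

## 2. Three standard tools

Put
$$d=n+1,\qquad D=\mathbb R\times\Omega,\qquad h(t,x)=e^{\sqrt\lambda t}u(x),\qquad Z=\mathbb R\times Z(u).$$
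Then $h$ is harmonic in $D$, and $D$ inherits the Lipschitz condition and (S). Extend $h$ by zero. It belongs to $H^1_{\rm loc}(\mathbb R^d)$ and is continuous, because $u$ vanishes continuously on the boundary of a Lipschitz domain [GT, Theorems 8.15 and 8.29].

Unless stated otherwise, $c,C>0$ depend only on $n$ and $L$. Constants $C_\Omega$ may also depend on $r_0$ and $\operatorname{diam}\Omega$. We write $B_r=B(0,r)$ and
$$H_g(x,r)=\int_{B(x,r)}g^2,\qquad N_g(x,r)=\log\frac{H_g(x,2r)}{H_g(x,r)},$$
omitting the subscript when $g=h$. By analyticity, $H(x,r)>0$ for $x\in\overline D$.

If $g$ is continuous, and harmonic wherever it is nonzero, then $g^2$ is subharmonic. Hence
$$|B_r|\,g(x)^2\le H_g(x,r),\qquad N_g(x,r)\ge d\log 2\ge1. \tag{1}$$

### Monotonicity

The first lemma is Almgren's monotonicity formula in a star-shaped set; compare [KN]. We prove it by a one-sided inner variation, which needs no boundary regularity.

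**Lemma 1.** *Let $U\subset B_\rho$ be open and star-shaped about $0$. Let $g\in C(B_\rho)\cap H^1_{\rm loc}(B_\rho)$ be harmonic in $U$, zero outside $U$, and not identically zero. Then $\log H_g(0,r)$ is a convex function of $\log r$ for $0<r<\rho$.*

*Proof.* Put $H(r)=H_g(0,r)$, $w=(r^2-|x|^2)_+$ and $E(r)=\int w|\nabla g|^2$. Both $H$ and $E$ are $C^1$.

A continuous $H^1$ function with compact support in $B_\rho$ that vanishes outside $U$ lies in $H^1_0(U)$. It is therefore a test function for $\Delta g=0$. Testing with $wg$, and applying the divergence theorem to $g^2x$, gives
$$E=2\int_{B_r}g\,(x\cdot\nabla g)=rH'-dH. \tag{2}$$

For $s>1$ close to $1$, the function $g_s(x)=g(sx)$ vanishes on $B_r\setminus U$, because $U$ is star-shaped. Test with $w(g_s-g)$ and use $2a\cdot(b-a)\le|b|^2-|a|^2$:
$$4\int_{B_r}(x\cdot\nabla g)(g_s-g)=2\int w\,\nabla g\cdot\nabla(g_s-g)\le\int w\big(|\nabla g_s|^2-|\nabla g|^2\big)=s^{-d}E(sr)-E(r).$$
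Divide by $s-1$ and let $s\downarrow1$. This gives $4\int_{B_r}(x\cdot\nabla g)^2\le rE'-dE$.

By (2) and Cauchy–Schwarz, $E^2\le H(rE'-dE)$. By (2) again, this says $EH'\le E'H$. So $rH'/H=d+E/H$ is nondecreasing. $\square$

Let $x\in\overline D$ and $r\le r_0/4$. Put $\eta=4\varepsilon$, and take $p$ from (S) for the radius $4r$, so that $|p-x|\le\eta r$. Inclusions of balls give
$$N(x,r)\le\log\frac{H(p,(2+\eta)r)}{H(p,(1-\eta)r)},\qquad N(x,2r)\ge\log\frac{H(p,(4-\eta)r)}{H(p,(2+\eta)r)}.$$
Lemma 1, centred at $p$, now yields
$$N(x,r)\le\Lambda\, N(x,2r),\qquad \Lambda=\frac{\log\frac{2+\eta}{1-\eta}}{\log\frac{4-\eta}{2+\eta}}. \tag{3}$$
This is our only use of (S). Since $\Lambda\downarrow1$ as $\varepsilon\downarrow0$, we may assume from now on that $1\le\Lambda\le2$.

### Chains of balls

**Lemma 2.** *Let $X\subset\mathbb R^d$ be compact and connected. Suppose that $N_g(x,r)\le2N_g(x,2r)$ and $H_g(x,4r)\le M$ for all $x\in X$. Then $F(x)=\log\big(M/H_g(x,r)\big)$ satisfies $\sup_XF\le C\inf_XF$, where $C$ depends only on $d$ and $\operatorname{diam}X/r$.*

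*Proof.* If $x,y\in X$ and $|x-y|\le r$, then
$$F(x)=N_g(x,r)+\log\frac M{H_g(x,2r)}\le3\log\frac M{H_g(x,2r)}\le3F(y).$$
Any two points of $X$ are joined by a bounded number of such steps. $\square$

We apply this twice. First, let $g$ be harmonic in $B_2$ with $|g|\le1$, and let $B(y,\sigma)\subset B_1$. Take $X=\overline B_1$, $r=\sigma/5$ and $M=|B_2|$. Lemmas 1 and 2, with (1), give the classical three-ball inequality
$$\sup_{B_1}|g|\le C\Big(\sup_{B(y,\sigma)}|g|\Big)^\gamma, \tag{4}$$
where $C$ and $\gamma\in(0,1)$ depend only on $d$ and $\sigma$.

Second, normalize $\|u\|_{L^2}=1$ and fix $r\le r_0/4$. Take $g=h$, $X=\{0\}\times\overline\Omega$ and $M=8re^{8r\sqrt\lambda}$. The integral of $h^2$ over $[0,r/2]\times\Omega$ is at least $r/2$, and boundedly many balls $B(x,r)$ with $x\in X$ cover this set. Hence $\inf_XF\le C(n,r,\operatorname{diam}\Omega)(1+\sqrt\lambda)$.

Now $N(x,r)\le F(x)$, the index $N$ is invariant under translations in $t$, and $\lambda\ge\pi^2/(\operatorname{diam}\Omega)^2$. So (3) and Lemma 2 give
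$$N(x,r)\le C(n,r,\operatorname{diam}\Omega)\sqrt\lambda\qquad(x\in\overline D). \tag{5}$$

### Zeros in an interior ball

The next lemma and its method go back to [DF1] and [Li].

**Lemma 3.** *If $B(x,16r)\subset D$, then $\mathcal H^{d-1}(Z\cap B(x,r))\le CN(x,8r)\,r^{d-1}$.*

*Proof.* Normalize so that $x=0$, $r=1$ and $\sup_{B_8}|h|=1$. Put $N=N(0,8)$. By (1) and Lemma 1, $\sup_{B_1}|h|\ge e^{-CN}$.

Let $\sigma=1/(8\sqrt d)$. By (4), there are points $p_0,\dots,p_d$ within $\sigma$ of $0,e_1/2,\dots,e_d/2$, respectively, with $|h(p_j)|\ge e^{-CN}$. Every unit vector $\nu$ satisfies $|\nu\cdot(p_j-p_0)|\ge2\sigma$ for some $j$. Thus
$$\sum_{j=0}^d|\nu\cdot(z-p_j)|\ge2\sigma\qquad\text{for all }z. \tag{6}$$

Fix $j$ and a unit vector $\omega$. The Poisson kernel of $B(p_j,7)$ at $p_j+t\omega$ is a constant times
$$(49-t^2)(t^2-2t\,\omega\cdot y+49)^{-d/2},\qquad |y|=7.$$
Both roots of $t^2-2t\,\omega\cdot y+49$ have modulus $7$. So $t\mapsto h(p_j+t\omega)$ extends holomorphically to $|t|<7$ and is bounded by $C$ on $|t|\le6$. By Jensen's formula it has at most $CN$ zeros in $|t|\le2$.

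At each point of $Z$, some derivative of $h$ (possibly $h$ itself) vanishes and has nonzero gradient. So $Z$ lies in countably many smooth hypersurfaces, and has a unit normal $\nu(z)$ almost everywhere. The radial projection of $Z\cap B_1$ from $p_j$ to the unit sphere has Jacobian $|\nu\cdot(z-p_j)|/|z-p_j|^d$ and multiplicity at most $CN$. The area formula gives
$$\int_{Z\cap B_1}|\nu\cdot(z-p_j)|\,d\mathcal H^{d-1}\le CN.$$
Sum over $j$ and use (6). $\square$

## 3. The zero-free ball

In this section and the appendix, $D=\{x_d>f(x')\}$, where $f$ is $L$-Lipschitz and $f(0)=0$. We call $\delta(x)=x_d-f(x')$ the *height* of $x$. We use the following classical theorem; see [JK].

**Boundary Harnack principle.** *There are $R,C,\alpha>0$, depending only on $d$ and $L$, with the following property. If $g$ and $G$ are positive and harmonic in $D\cap B_R$ and vanish continuously on $\partial D\cap B_R$, then the $\alpha$-Hölder seminorm of $g/G$ on $D\cap B_3$ is at most $Cg(e_d)/G(e_d)$.*

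We take $R\ge8$ to be a power of two. The principle is used only to obtain (8) below. For $L=L_0$ and $R=8$, the appendix proves (8) directly.

**Lemma 4.** *Let $h\in C(\overline B_R)$ be harmonic in $D\cap B_R$ and zero outside $D$. Suppose that $|h|\le1$ and $m=\sup_{B_1}|h|>0$. Then there are $\xi\in\partial D\cap B_2$ and $0<s\le1$ such that*
$$h\text{ has no zeros in }D\cap B(\xi,s),\qquad\text{and}\qquad\int_{B(\xi,s)}h^2\ge cm^C .$$

*Proof.* **A positive majorant.** Let $G$ be the harmonic function in $D\cap B_R$ with boundary values $\max\big(|h|,\operatorname{dist}(\cdot,D^c)/R\big)$, extended by zero outside $D$. It is continuous on $\overline B_R$ by the exterior cone condition, and $|h|\le G\le1$. Moreover,
$$G\ge c\,\delta^\beta\ \text{ in }D\cap B_R,\qquad\text{where }\ \beta=1+\frac{(d-1)\kappa}{1-\kappa},\quad\kappa=\frac L{\sqrt{1+L^2}}. \tag{7}$$

To see this, let $\phi(y)=y_d-\kappa|y|$, which is positive exactly in the cone $y_d>L|y'|$. In that cone $|\nabla\phi|\ge1-\kappa$ and $\phi\Delta\phi\ge-(d-1)\kappa(1-\kappa)$, so $\phi_+^\beta$ is subharmonic. For $\zeta\in\partial D$ and $x\in\overline B_R$ we have $\phi_+(x-\zeta)\le2\operatorname{dist}(x,D^c)\le2R$. The maximum principle gives $G(x)\ge\big(\phi_+(x-\zeta)/(2R)\big)^\beta$. Taking $\zeta=x-\delta(x)e_d$ proves (7).

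Put $v=h/G$, so that $|v|\le1$. Apply the boundary Harnack principle to $2G+h$ and $G$. It shows that $v$ has a limit $v(\xi)$ at each $\xi\in\partial D\cap B_2$, and that
$$|v(x)-v(\xi)|\le C|x-\xi|^\alpha\qquad(x\in D\cap B(\xi,1)). \tag{8}$$

**The quotient cannot be small on the whole boundary.** Let $a=\sup_{\partial D\cap B_2}|v|$, and let $b>a$. The two functions $bG\pm h$ are subharmonic in the whole ball $B_2$. Indeed, they are harmonic off $\partial D$, they vanish on $\partial D$, and they are nonnegative near each point of $\partial D\cap B_2$.

Let $P$ be the harmonic function in $B_2$ that equals $h$ on $\partial B_2$. The subharmonic functions $bG\pm(h-P)$ are at most $b$ on $\partial B_2$, hence in $B_2$. Using $G\ge0$ and letting $b\downarrow a$, we obtain
$$|h-P|\le a\quad\text{in }B_2 .$$
The set $B_1\setminus D$ contains a ball $B(-e_d/2,c)$. On that ball $h=0$, so $|P|\le a$. Since $|P|\le1$ in $B_2$, inequality (4) gives $m\le a+Ca^\gamma$. Thus $a\ge cm^C$.

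**The ball.** Choose $\xi\in\partial D\cap B_2$ with $|v(\xi)|\ge a/2$. By (8), $|v|\ge a/4$ on $D\cap B(\xi,s)$, where $s=ca^{1/\alpha}\le1$. So $h$ has no zeros there. By (7), $|h(\xi+se_d/2)|\ge cas^\beta$. Then (1) gives
$$\int_{B(\xi,s)}h^2\ge ca^2s^{2\beta+d}\ge cm^C.\qquad\square$$

## 4. Proof of Theorem 2

Return to the cylinder $D$ and the function $h$ of Section 2. Fix a point of $\partial D$, and use the graph coordinates centred there, with height $\delta(x)=x_d-f(x')$.

Fix a power of two $K\ge2d(1+L)$. Let $Q_0\subset\mathbb R^{d-1}$ be the closed cube centred at $0$ with side $\ell_0=r_0/(2K)$. For a closed cube $Q\subset Q_0$ with side $\ell(Q)$, define the box
$$\widehat Q=\{x:\ x'\in Q,\ 0\le\delta(x)\le\ell(Q)\}.$$
Its diameter is less than $K\ell(Q)$. In particular, the balls $B(x,2\ell_0)$ with $x\in\widehat Q_0$ lie in the coordinate ball $B_{r_0}$. Put
$$\mu(Q)=\begin{cases}\max_{x\in\widehat Q}N(x,\ell(Q))&\text{if }\widehat Q\cap Z\ne\varnothing,\\ 0&\text{otherwise.}\end{cases}$$
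Recall that $Z$ contains no boundary points.

Divide $Q$ into $A=2^{k(d-1)}$ cubes of side $2^{-k}\ell(Q)$, called its *children*. By (3), every child $q$ satisfies
$$\mu(q)\le\Lambda^k\mu(Q). \tag{9}$$

**Lemma 5.** *There is $k=k(d,L)$ such that, if $\Lambda^k\le2$, every $Q\subset Q_0$ has a child $q$ with $\mu(q)\le\mu(Q)/2$.*

*Proof.* Let $k>k_0:=\log_2(8K)$. We may assume that $\mu=\mu(Q)\neq0$, and then $\mu\ge1$ by (1).

Translate, dilate and normalize so that $Q=[-R,R]^{d-1}$, $0\in\partial D$ and $\sup_{B_R}|h|=1$. By (1), $H(0,2R)\ge c$. By (3), $\log\big(H(0,2R)/H(0,1)\big)\le CN(0,2R)\le C\mu$. Hence $\sup_{B_1}|h|\ge e^{-C\mu}$.

Lemma 4 gives a ball $B(\xi,s)$, with $\xi\in\partial D\cap B_2$, that misses $Z$ and satisfies $H(\xi,s)\ge e^{-C\mu}$. Let $q$ be a child containing $\xi'$, and let $\ell=2^{1-k}R$ be its side. Then $\widehat q\subset B(\xi,K\ell)$.

If $K\ell\le s$, then $\mu(q)=0$ and we are done. Otherwise, for every $y\in\widehat q$,
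$$B(\xi,s)\subset B(y,2K\ell)\subset B(y,R/2)\subset B_R,$$
where the last two inclusions use $K\ell\le R/4$ and $R\ge8$. Therefore
$$\log\frac{H(y,R/2)}{H(y,2K\ell)}\le C_*\mu,$$
with $C_*=C_*(d,L)$ independent of $k$.

The left side is a sum of $k-k_0$ indices $N(y,2^j\ell)$ with $0\le j\le k$. By (3), each is at least $\Lambda^{-k}N(y,\ell)\ge N(y,\ell)/2$. Thus $\mu(q)\le2C_*\mu/(k-k_0)$. Take $k\ge k_0+4C_*$. $\square$

Fix this $k$. Now choose $\varepsilon=\varepsilon(n,L)$ so small that $\Lambda^k\le1+\frac1{4A}$. By (9) and Lemma 5,
$$\sum_{q\text{ child of }Q}\mu(q)\ell(q)^{d-1}\le\frac{(A-1)\Lambda^k+\frac12}{A}\,\mu(Q)\ell(Q)^{d-1}\le\Big(1-\frac1{4A}\Big)\mu(Q)\ell(Q)^{d-1}. \tag{10}$$

Let $T(Q)=\{x\in\widehat Q:\delta(x)\ge2^{-k}\ell(Q)\}$ be the top part of the box. Cover it by at most $C$ balls $B(x,r)$, with $x\in T(Q)$ and $r=2^{-k}\ell(Q)/(16K)$. Since $\delta$ is $K$-Lipschitz, $B(x,16r)\subset D$. Lemma 3 and (3) give
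$$\mathcal H^{d-1}(Z\cap T(Q))\le C\mu(Q)\ell(Q)^{d-1}.$$
When $\mu(Q)=0$, this holds because $Z\cap\widehat Q$ is empty.

As $Q$ runs over $Q_0$ and all its descendants, the sets $T(Q)$ cover $\widehat Q_0\cap D$. Sum over the generations, using (10) and then (5):
$$\mathcal H^{d-1}(Z\cap\widehat Q_0)\le C\sum_{j\ge0}\Big(1-\frac1{4A}\Big)^j\mu(Q_0)\ell_0^{d-1}\le C_\Omega\sqrt\lambda .$$

The box $\widehat Q_0$ contains $D\cap B_\rho$, where $\rho=\ell_0/K$. Since the boundary point was arbitrary,
$$\mathcal H^{d-1}(Z\cap B(\xi,\rho))\le C_\Omega\sqrt\lambda\qquad\text{for all }\xi\in\partial D. \tag{11}$$

Finally, cover $[0,1]\times\Omega$ by at most $C_\Omega$ balls $B(x,\rho/32)$ centred in that set. If $B(x,\rho/2)\subset D$, apply Lemma 3 and (5). Otherwise $B(x,\rho/32)$ lies in one of the balls in (11). Summing, and using that the analytic set $Z(u)$ is rectifiable, we get
$$\mathcal H^{n-1}(Z(u))=\mathcal H^n\big([0,1]\times Z(u)\big)\le C_\Omega\sqrt\lambda.\qquad\blacksquare$$

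## Appendix. A direct proof of (8) for small $L$

A reader who accepts the boundary Harnack principle can skip this appendix. We prove (8) with $R=8$ and $\alpha=1/2$ for a small $L=L_0(d)$. Let $0<\rho\le1/10$ and $L\le\rho^2$. Until $\rho$ is fixed, constants depend only on $d$.

**Step 1: one scale.** Place the origin at a boundary point and write $\|g\|_r=\max_{\overline B_r}|g|$. Let $g\in C(\overline B_r)$ be harmonic in $D\cap B_r$ and zero outside $D$. We claim that
$$\|g\|_{\rho r}\le C\rho\|g\|_r,\qquad\|g\|_{\rho r}\le|g(\rho re_d)|+C\rho^2\|g\|_r. \tag{12}$$

Normalize so that $r=1$ and $\|g\|_1=1$. For $y\in D\cap B_{1/2}$, consider $|x'-y'|^2+d\cdot t(3-t)$, where $t=x_d+L$. This function of $x$ is superharmonic, nonnegative on $\overline D\cap\overline B_1$, and at least $1/16$ on $\overline D\cap\partial B_1$. So it dominates $|g|/16$ in $D\cap B_1$. At $x=y$ this gives $|g(y)|\le C(y_d+L)$, which proves the first inequality.

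On the sphere $\partial B(Le_d,1/4)$, extend $g$ from the upper hemisphere by odd reflection across $x_d=L$. Let $\tilde g$ be the Poisson integral of this function. It is bounded by $1$ and vanishes on the equatorial disc, where $|g|\le CL$. By the maximum principle, $|g-\tilde g|\le CL$ in the upper half-ball.

Also $|g|\le CL$ on $B_{1/2}\cap\{x_d\le L\}$. Taylor's formula for $\tilde g$ at $Le_d$ therefore gives a number $b$ with $|b|\le C$ and
$$|g(x)-b\,(x_d)_+|\le C\rho^2\qquad(x\in\overline B_\rho).$$
Evaluating at $\rho e_d$ gives $|b|\rho\le|g(\rho e_d)|+C\rho^2$, and the second inequality follows.

**Step 2: iteration.** For $h$ and $G$ as in Lemma 4, put
$$W(x,y)=h(x)G(y)-G(x)h(y).$$
Fix $\zeta\in\partial D\cap B_4$. For $r\le4$, let $M(r)$ be the maximum of $|W(x,y)|$ over $x,y\in\overline B(\zeta,r)$.

Let $z=\zeta+\rho re_d$ and $x,y\in\overline B(\zeta,\rho r)$. Apply the second inequality of (12) in the first variable, and then the first inequality in the second variable:
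$$|W(x,y)|\le|W(z,y)|+C\rho^3M(r).$$
The same bound for the pair $(y,z)$ gives $|W(z,y)|=|W(y,z)|\le C\rho^3M(r)$, because $W(z,z)=0$. Hence $M(\rho r)\le C\rho^3M(r)$.

Fix $\rho=\rho(d)$ so that $C\rho^3\le\rho^{11/4}$. Since $M(4)\le2$, iteration gives $M(r)\le Cr^{11/4}$.

**Step 3: the quotient.** Fix $L=L_0\le\rho^2$ so small that $\beta\le9/8$ in (7). If $r\le1$ and $x,y\in\overline B(\zeta,3r)$ have height at least $r/2$, then
$$|v(x)-v(y)|=\frac{|W(x,y)|}{G(x)G(y)}\le Cr^{11/4-9/4}=Cr^{1/2}. \tag{13}$$
Summing over dyadic heights shows that $v(\zeta+te_d)$ has a limit $v(\zeta)$ as $t\downarrow0$, and that $|v(\zeta+te_d)-v(\zeta)|\le Ct^{1/2}$ for $t\le1$.

Now let $\xi\in\partial D\cap B_2$, $x\in D$ and $r=|x-\xi|\le1/2$. Write $x=\zeta+te_d$ with $\zeta\in\partial D$. Then $t\le2r$ and $|\zeta-\xi|\le2r$. By (13), $|v(\zeta+re_d)-v(\xi+re_d)|\le Cr^{1/2}$. Together with the vertical estimates at $\zeta$ and $\xi$, this gives $|v(x)-v(\xi)|\le Cr^{1/2}$. For $r>1/2$ the same bound follows from $|v|\le1$. This proves (8). $\square$
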